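\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=(\alph*),itemsep=0pt,topsep=2pt}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\vc}{\mathrm{vec}}
\newcommand{\sub}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{\textbf{An Asymptotic MDS Bound for Additive Codes\\ in Every Characteristic}}
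\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the length of additive MDS codes over an alphabet of size $Q=q^m$. These include all
$\F_q$-linear MSRD codes whose blocks have $m$ columns. The MDS conjecture was recently proved for codes
that are linear over $\F_Q$, but for additive codes of dimension $k$ the general upper bound has essentially
remained Bush's $Q+k-1$. We show that in every characteristic $p$ the length of a non-trivial code is at
most $(1+o(1))Q$ whenever its dimension or its redundancy is at most $c_pQ$, where $c_p>0$ and
$c_2=c_3=c_5=1/16$. This is sharp up to the $o(1)$ term. It follows that over large alphabets all
non-trivial additive MDS codes have length at most $(2-c)Q$, with an absolute constant $c>0$. The same bounds
hold for stabilizer quantum MDS codes.
\end{abstract}

\section{Introduction}

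Maximum sum-rank distance (MSRD) codes are spaces of matrix tuples that meet the Singleton bound. They are
used in multi-shot network coding and in distributed storage, where one wants as many matrix blocks as the
field allows. The best known examples are the linearized Reed--Solomon codes~\cite{MP18}.

Byrne, Gluesing-Luerssen and Ravagnani~\cite{BGR} developed the theory of MSRD codes that are linear over
the base field $\F_q$ only, and they bounded the number of blocks. The most basic case is that of blocks of
size $1\times m$. Such an MSRD code is an \emph{additive} MDS code, or MDS array code, over an alphabet of
size $Q=q^m$. Here the bound of \cite[Thm.~6.12]{BGR} amounts to that of Bush~\cite{Bush}: a code of
dimension $k\ge2$ has length at most $Q+k-1$. This allows lengths close to $2Q$. The expected maximum $Q+1$
is obtained in \cite[Constr.~7.1]{BGR} only conditionally, from the MDS conjecture for codes that need not be
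linear over~$\F_Q$. The non-existence criterion of~\cite{BGR} does not close the gap. Fan~\cite{FanS} showed
that it reduces to a single inequality, which for these blocks is Bush's bound again.

For $\F_Q$-linear codes the MDS conjecture is now a theorem. Ball~\cite{Ball} proved it over prime fields,
and Fan~\cite{FanL} obtained a range of dimensions linear in $Q$ in odd characteristic. Characteristic two
was settled by Chen and Huang~\cite{CH} and independently by Kumar (see~\cite{CHWZ}), characteristic at
least five in~\cite{CHZ}, and the general case in~\cite{CHWZ}. The length of $\F_Q$-linear MSRD codes is
studied in~\cite{AZ}.

The proofs of the linear conjecture rest on polynomial identities over $\F_Q$, which are not available for
additive codes. Moreover, there are long additive MDS codes that are not equivalent to linear
ones~\cite{PS}. The additive conjecture is posed in \cite[Research Problem~6]{BCH}, where it is pointed out
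that this is the version needed for stabilizer quantum codes. It has been verified for some small
alphabets~\cite{BGL}, and long codes with enough linear projections are known to be
linear~\cite{AB,BGL}. To our knowledge, no published general bound improves on Bush's by a positive
proportion of~$Q$.

\paragraph{Our Contribution.} We prove the additive MDS conjecture up to a factor $1+o(1)$ for all codes
whose dimension or redundancy is at most $c_pQ$. The result holds in every characteristic, and for binary
array codes $c_2=1/16$. For all other dimensions we obtain a length of at most $(2-c)Q$, and in the binary
case at most $(15/8+o(1))Q$. The statements are in Section~\ref{S-Bounds}. We obtain neither the exact value
$Q+1$ nor the sharp constant in the middle range of dimensions.

The proof counts systematic forms. A code of length $N$ has $\binom Nk$ of them. We show that the rows of
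most of these forms, restricted to a few columns, come from a small number of sets of size about $Q$. If $N$
is noticeably larger than $Q$, then $\binom Nk$ is exponentially larger than $\binom Qk$, and so
exponentially many forms share almost all of their restricted rows. Each such coincidence produces an
approximate symmetry of the code, and we show that there cannot be that many.

In Section~\ref{S-Dense} we work with the arcs associated to the codes. We show that two very long arcs are
either very close or far apart, and that a small random sample decides which case occurs. This takes the
place of the unique completion theorems for large linear arcs (see~\cite{BL}), and it implies that the
approximate symmetries form a group. In Section~\ref{S-Sym} we bound the order of this group. The main step
is a fixed-space count that excludes elements of small prime order, and with them modular representations.
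Automorphism groups of linear MDS codes were related to their length in~\cite{DFV}, under a transitivity
assumption.

The sets of size about $Q$ are constructed in Section~\ref{S-Cont}. They are containers in the sense of the
method that goes back to Kleitman and Winston~\cite{KW}, which was applied to plane arcs
in~\cite{RW,BR,Ne}. We obtain them by conditioning on a random sample, a device taken from~\cite{Mo,RT}.
In small characteristic there is an additional obstacle: two different rows can have a constant proportion
of their vectors in common. We show that this is rare, using character sums and the regularity lemma.
Section~\ref{S-Proof} combines these results.

\section{MSRD Codes and Arcs}\label{S-Prelim}

Throughout, $q$ is a power of a prime $p$ and $Q=q^m=p^h$. Let $1\le n_1,\dots,n_t\le m$ and
\[
   \Pi=\bigoplus_{i=1}^t\F_q^{n_i\times m},\qquad N=n_1+\cdots+n_t .
\]
The sum-rank of $(X_1,\dots,X_t)\in\Pi$ is $\sum_i\rk(X_i)$. An $\F_q$-subspace $C\le\Pi$ of minimum
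sum-rank $d$ satisfies $|C|\le Q^{N-d+1}$, and it is \textbf{MSRD} if equality holds.

\begin{definition}
An \textbf{additive MDS code} of length $N$ and dimension $k$ is a subgroup of $(\F_p^h)^N$ of order $Q^k$
and minimum Hamming distance $N-k+1$. It is \textbf{non-trivial} if $2\le k\le N-2$.
\end{definition}

\begin{remark}\label{R-Rows}
The sum-rank of a tuple is at most the number of its non-zero rows. Reading rows as symbols therefore turns
an MSRD code of distance $d$ into an additive MDS code of dimension $N-d+1$. For $q=p$ and
$n_1=\cdots=n_t=1$ the two notions coincide. In particular, the dual of an additive MDS code is an additive
MDS code of dimension $N-k$; see \cite[Thm.~6.1]{BGR}.
\end{remark}

We use the usual geometric language. All vector spaces are over $\F_p$.

\begin{definition}
A vector space $V$ has \textbf{rank} $k$ if $\dim V=kh$. A \textbf{point} of $V$ is a subspace of
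dimension~$h$. A list of points is \textbf{independent} if its sum is direct. An \textbf{arc} of rank $k$ is
a set $Y$ of at least $k$ points of $V$, any $k$ of which are independent. Its \textbf{redundancy} is
$|Y|-k$, and its $k$-subsets are its \textbf{bases}.
\end{definition}

Given an additive MDS code $C$ with $k\ge2$, let $V=\mathrm{Hom}(C,\F_p)$. The functionals that depend only
on the $i$-th symbol form a point, and these $N$ points form an arc of rank $k$. Conversely, restricting the
functionals on $V$ to the points of an arc gives an additive MDS code.

\begin{notation}
For a set $A$ of points, $\sub A$ denotes its span and $\vc(A)$ the set of non-zero vectors that lie in some
point of $A$. For $A\subseteq Y$ we write $Y/A$ for the image of $Y\setminus A$ in $V/\sub A$. The symbols
$o$, $O$ and $\Omega$ refer to $Q\to\infty$. They are uniform in $p$, $h$ and the arcs, and may depend on the
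parameters declared to be fixed. Logarithms are natural. Finally,
\[
    b:=\lceil Q^{1/10}\rceil .
\]
\end{notation}

\begin{lemma}\label{L-Basic}
Let $Y$ be an arc of rank $k\ge2$ in $V$.
\begin{enumerate}
\item If $A,B\subseteq Y$ and $|A\cup B|\le k$, then $\sub A\cap\sub B=\sub{A\cap B}$.
\item If $A\subseteq Y$ and $|A|\le k-2$, then $Y/A$ is an arc with the same redundancy as $Y$, and
      $\vc(Y\setminus A)$ maps bijectively onto $\vc(Y/A)$. The redundancy of $Y$ is at most $Q-1$.
\item Let $F\subseteq Y$ and $v\notin\sub F$. If $A$ is a uniformly random subset of $Y$ containing $F$, of
      a given size at most $k-1$, then $v\in\sub A$ with probability at most $k/(|Y|-k+2)$.
\item If $g\in\GL(V)$ fixes $k+1$ points of $Y$ and is the identity on one of them, then $g=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the first assertions of (b) follow from independence. For $|A|=k-2$ we obtain
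$(|Y|-k+2)(Q-1)\le Q^2-1$, which is Bush's bound. For (c), add random points one at a time. If the current
span does not contain $v$, then by (a) at most one choice of the next point changes this. For (d), let $k$
of the fixed points form a basis. The remaining one projects isomorphically onto each of them, and these
projections commute with $g$. So $g$ is the identity on all $k+1$ points.
\end{proof}

Distinct points can intersect. We close the section with a bound on such intersections.

\begin{lemma}\label{L-Pieces}
Let $Z$ be an arc of rank $k\ge3$ and let $S\notin Z$ be a point. Put $c=|S\cap\vc(Z)|$ and
$a=\max\{|S\cap T|\mid T\in Z\}$. Then $c\le Q/2$. If $k\ge4$, then also $c(c-a+1)\le2Q$.
\end{lemma}

\begin{proof}
We may assume $c>0$, so that $2\le a\le Q/2$. Let $|S\cap T|=a$. Any three points of $Z$ are independent,
so the vectors of $S\cap\vc(Z)$ outside $T$ are non-zero and distinct modulo $S\cap T$. Hence
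$c\le(a-1)+(Q/a-1)\le Q/2$. Next, at least $c(c-a+1)$ ordered pairs of vectors in $S\cap\vc(Z)$ come from
two different points of $Z$. If $k\ge4$, the sum of such a pair determines it up to order, and this sum lies
in~$S$.
\end{proof}

\section{Bounds on the Length}\label{S-Bounds}

We first state all bounds. The corollaries are derived in Subsection~\ref{SS-Cor}, and
Subsection~\ref{SS-Comp} contains a comparison with the known bounds. The theorem itself is proved in
Section~\ref{S-Proof}. Put
\[
   c_p:=\min\Big\{\frac1{16},\ \frac1{3p}\Big\}.
\]

\begin{theorem}[\textbf{Asymptotic MDS Bound}]\label{T-Main}
For every $\eps>0$ there are $Q_0$ and $p_0$ with the following property. Let $Q\ge Q_0$ and consider a
non-trivial additive MDS code of length $N$ and dimension $k$. Suppose that
\begin{enumerate}
\item $\min\{k,N-k\}\le c_pQ$, or
\item $\min\{k,N-k\}\le Q/16$ and $p\ge p_0$.
\end{enumerate}
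Then $N\le(1+\eps)Q$.
\end{theorem}

Extended Reed--Solomon codes have length $Q+1$, so the constant $1$ cannot be improved. The theorem also
restricts codes of all other dimensions.

\begin{corollary}[\textbf{Bound for All Dimensions}]\label{C-All}
Let $\eps>0$ and let $Q$ be sufficiently large. Every non-trivial additive MDS code satisfies
\[
    N\le(1+\eps)Q\qquad\text{or}\qquad \max\{k,N-k\}\le(1-c_p+\eps)Q .
\]
Moreover, there is an absolute constant $c>0$ such that $N\le(2-c)Q$ for all sufficiently large~$Q$.
\end{corollary}

\begin{corollary}[\textbf{MSRD Codes}]\label{C-MSRD}
Let $C\le\Pi$ be an $\F_q$-linear MSRD code of distance $3\le d\le N-1$. Then $N\le(2-c)q^m$ if $q^m$ is
sufficiently large. If $\min\{d-1,N-d+1\}\le c_pq^m$, then $N\le(1+o(1))q^m$.
\end{corollary}

\begin{corollary}[\textbf{Quantum MDS Codes}]\label{C-Quantum}
Suppose that an $[[N,N-2d+2,d]]_q$ stabilizer code with $d\ge3$ exists. Then $N\le(2-c)q^2$ if $q$ is
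sufficiently large. If $d-1\le c_pq^2$, then $N\le(1+o(1))q^2$.
\end{corollary}

\subsection{Proofs of the Corollaries}\label{SS-Cor}

\begin{proof}[Proof of Corollary~\ref{C-All}]
If $c_pQ<2$, the second alternative follows from Bush's bound and duality. Otherwise, by
Theorem~\ref{T-Main}, we may assume that $k$ and $N-k$ exceed $c_pQ$. By Lemma~\ref{L-Basic}(b) there is a
code of dimension $\lfloor c_pQ\rfloor$ and redundancy $N-k$. The theorem, applied with $\eps/2$, gives
$N-k\le(1-c_p+\eps)Q$. The dual code gives the same bound for $k$.

By Theorem~\ref{T-Main}(b) we may replace $c_p$ by $1/16$ in this argument when $p$ is large. With
$\eps=1/32$ we obtain $N\le(2-1/16)Q$ for all $p$ above an absolute constant. For each of the finitely many
remaining primes, $\eps=c_p/2$ gives $N\le(2-c_p)Q$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{C-MSRD} and~\ref{C-Quantum}]
The first follows from Remark~\ref{R-Rows}. For the second, recall from~\cite{KKKS} that a stabilizer MDS
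code is pure. The symplectic dual of its stabilizer is thus an additive code of length $N$ over an alphabet of
size $Q=q^2$, with $Q^{N-d+1}$ words and minimum distance $d$. This is an additive MDS code, and it is
non-trivial because $N\ge2d-2\ge d+1$.
\end{proof}

\subsection{Comparisons}\label{SS-Comp}

\begin{example}
Let $p\in\{2,3,5\}$ and let all blocks have size $1\times m$, so that $N=t$. The table shows bounds on
$t/q^m$, up to terms that tend to zero as $q^m$ grows.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$k/q^m$ & $1/32$ & $1/16$ & $1/2$ & $15/16$ & $31/32$\\ \hline\hline
Upper bound of \cite{Bush,BGR} & $33/32$ & $17/16$ & $3/2$ & $31/16$ & $63/32$\\
Upper bound of this section & $\mathbf 1$ & $\mathbf 1$ & $23/16$ & $15/8$ & $\mathbf 1$\\
Reed--Solomon codes & $1$ & $1$ & $1$ & $1$ & $1$\\ \hline
\end{tabular}
\end{center}
\end{example}

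Corollary~\ref{C-MSRD} is of interest mainly when most blocks have a single row. If all blocks have the same
number $n\ge2$ of rows, then \cite[Thm.~6.12]{BGR} together with duality is stronger.

The general bound for stabilizer MDS codes is $N\le2q^2-2$; see \cite[Thm.~63]{KKKS}. For $N=2d-2$ these
codes are absolutely maximally entangled states, and the bound is that of Scott~\cite{Sc}. For large $q$,
Corollary~\ref{C-Quantum} improves it by a constant factor for stabilizer states.

\section{Dense Arcs}\label{S-Dense}

In this section and the next we fix a real number $0<s\le1/16$ and assume that $Q$ is sufficiently large in
terms of $s$.

\begin{definition}
An arc is \textbf{dense} if its rank is at least $3$ and its redundancy is at least $(1-s)Q$. For dense arcs
$Y,Z$ of the same size in the same space, put $\Delta(Y,Z)=|Y\setminus Z|$. We call $Y$ and $Z$
\textbf{close} if $\Delta(Y,Z)\le Q/3$.
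\end{definition}

Let $Y$ be dense of rank $k$ and let $A\subseteq Y$ have $k-2$ points. By Lemma~\ref{L-Basic}(b),
\begin{equation}\label{e-Holes}
   \text{at most $sQ^2$ non-zero vectors of $V/\sub A$ lie outside $\vc(Y/A)$.}
\end{equation}
Furthermore, Lemma~\ref{L-Pieces} gives
\begin{equation}\label{e-Vectors}
   |\vc(Z)\setminus\vc(Y)|\ge\Delta(Y,Z)\,(Q/2-1).
\end{equation}

\begin{lemma}\label{L-Lost}
Let $Y,Z$ be arcs of rank at least $4$ in the same space, and let $S\in Y\setminus Z$. There is at most one
$a\in Y\cap Z$ for which the image of $S$ modulo $a$ belongs to $Z/a$.
\end{lemma}

\begin{proof}
Suppose that $S+a=T+a$ and $S+a'=T'+a'$ with $a\ne a'$ and $T,T'\in Z$. Since $Y$ is an arc, we have
$T,T'\notin Y$. By Lemma~\ref{L-Basic}(a), the space $(T+a)\cap(T'+a')$ is $T$ or $0$. Neither contains~$S$.
\end{proof}

\begin{proposition}[\textbf{Gap Property}]\label{P-Gap}
If $Y$ and $Z$ are close, then $\Delta(Y,Z)\le\frac83sQ\le Q/6$.
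\end{proposition}

\begin{proof}
Put $\Delta=\Delta(Y,Z)$ and $K=Y\cap Z$. Then $|K|\ge(1-s)Q-\Delta>\Delta$. If the rank is at least $4$,
Lemma~\ref{L-Lost} therefore provides $a\in K$ with $\Delta(Y/a,Z/a)=\Delta$. So we may assume that the rank
is~$3$.

Let $B=\vc(Z)\setminus\vc(Y)$. We count the triples $(v,S,a)\in B\times(Y\setminus Z)\times K$ with
$v\in S+a$. For given $v$ and $S$ there is at most one $a$, since $(S+a)\cap(S+a')=S$ for $a\ne a'$. For
given $a$, the vectors of $B$ are non-zero and distinct modulo $a$. By~\eqref{e-Holes}, all but $sQ^2$ of
them lie in $S+a$ for some $S\in Y$, and this $S$ is not in $Z$ because $Z$ is an arc. Hence
\[
    |K|\,(|B|-sQ^2)\le|B|\,\Delta .
\]
Suppose that $\delta=\Delta/Q$ lies in $[8s/3,\,1/3]$. Dividing by $|B|Q$ and using~\eqref{e-Vectors}, we
obtain $\varphi(\delta)\le o(1)$, where
\[
   \varphi(\delta)=(1-s-\delta)\Big(1-\frac{2s}{\delta}\Big)-\delta=1+s-2\delta-\frac{2s(1-s)}{\delta}.
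\]
But $\varphi$ is concave, and both $\varphi(8s/3)=\frac14-\frac{43}{12}s$ and
$\varphi(1/3)=\frac13-5s+6s^2$ are positive for $s\le1/16$. This is a contradiction.
\end{proof}

\begin{corollary}\label{C-Close}
Consider the dense arcs of a given size in a given space.
\begin{enumerate}
\item Closeness is an equivalence relation.
\item If the rank is at least $4$ and $Y/a$ is close to $Z/a$ for two different $a\in Y\cap Z$, then $Y$ is
      close to $Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Proposition~\ref{P-Gap} and the triangle inequality. For (b), Lemma~\ref{L-Lost}
gives $\Delta(Y,Z)\le\Delta(Y/a,Z/a)+\Delta(Y/a',Z/a')\le Q/3$.
\end{proof}

Next we show that a small random sample determines the equivalence class. We begin with rank $12$.

\begin{lemma}\label{L-Sample}
Let $Y$ be dense of rank $12$, and let $W$ be a sequence of $b$ points of $Y$ chosen uniformly and
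independently. With probability at least $1-\exp(-Q^{1/120})$ the following holds. If the terms of $W$ are
distinct, then every arc $Z\supseteq W$ with $|Z|=|Y|$ is close to $Y$.
\end{lemma}

\begin{proof}
Fix a non-zero vector $v\notin\vc(Y)$. Say that $A\subseteq Y$ \emph{meets} $v$ if
$v\in\sub{A\cup\{c\}}$ for some $c\in Y$. Let $\theta(v)$ be the probability that ten independently chosen
random points of $Y$ meet~$v$. We distinguish two cases.

Suppose first that $\theta(v)<1/3$. Cut $W$ into $\lfloor b/10\rfloor$ groups of ten terms. By Hoeffding's
inequality, at most $2/5$ of the groups meet $v$, except with probability $\exp(-\Omega(b))$.

Suppose now that $\theta(v)\ge1/3$. The empty set does not meet $v$. If $|A|\le8$ and $A$ does not meet $v$,
then by Lemma~\ref{L-Basic}(a) at most one pair $\{a,c\}$ satisfies $v\in\sub{A\cup\{a,c\}}$. So nine random
points meet $v$ with probability $O(1/Q)$. Consequently there are $\Omega(Q^{10})$ sets of ten points that
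meet $v$ while none of their proper subsets does. Let $\mathcal H$ be the family of $11$-subsets of $Y$ that
are minimal with $v$ in their span. Each of the above sets lies in a member of $\mathcal H$, so
$|\mathcal H|=\Omega(Q^{10})$. By Lemma~\ref{L-Basic}(a), any ten points lie in at most one member.

Take $b_0=\lceil Q^{1/11}\rceil$ terms of $W$, and let $X$ count the sets of eleven positions whose terms
form a member of $\mathcal H$. Then $\E X=\Omega(b_0^{11}/Q)=\Omega(1)$. Given the terms in one set of
positions, any other set gives a member with probability at most $1/|Y|$. Thus
$\E X^2\le(1+b_0^{11}/|Y|)\,\E X$, and $X>0$ with probability $\Omega(1)$. The sequence $W$ contains
$\Omega(Q^{1/110})$ disjoint groups of $b_0$ terms. Hence $v$ lies in the span of eleven terms of $W$, except
with probability $\exp(-\Omega(Q^{1/110}))$.

There are only $Q^{12}$ vectors. So with the stated probability the respective conclusion holds for all $v$.
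Now let $Z\supseteq W$ and $B=\vc(Z)\setminus\vc(Y)$. No vector of $B$ lies in the span of eleven terms of
$W$, since $Z$ is an arc. Each vector of $B$ is therefore met by at most $2/5$ of the groups of ten. On the
other hand, each group meets all but $sQ^2$ vectors of $B$, by~\eqref{e-Holes} and Lemma~\ref{L-Basic}(b)
applied to~$Z$. Thus $|B|\le\frac53sQ^2$, and~\eqref{e-Vectors} gives $\Delta(Y,Z)\le Q/3$.
\end{proof}

\begin{definition}
Let $J$ be a basis of a dense arc $Y$. A sequence $W$ of $b$ distinct points of $Y\setminus J$ is a
\textbf{fingerprint} for $J$ if the following holds for all $D\subseteq J$ with $|J\setminus D|\ge12$. Every
arc in $V/\sub D$ that contains $(J\cup W)/D$ and has the same size as $Y/D$ is close to $Y/D$.
\end{definition}

\begin{theorem}\label{T-Fingerprint}
Let $J$ be a basis of a dense arc $Y$ of rank $12\le k\le Q$. A uniformly random sequence of $b$ distinct
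points of $Y\setminus J$ is a fingerprint for $J$ with probability $1-o(1)$.
\end{theorem}

\begin{proof}
Let $|J\setminus D|=12$ and apply Lemma~\ref{L-Sample} to $Y/D$. With probability $1-o(1)$ the sample has
distinct terms and avoids $J/D$. Conditioning on this at most doubles the probability of failure. There are
at most $Q^{12}$ such sets $D$, so with probability $1-o(1)$ the condition holds for all of them. It then
holds for all smaller $D$, by induction on $|J\setminus D|$ and Corollary~\ref{C-Close}(b).
\end{proof}

\section{Approximate Symmetries}\label{S-Sym}

For a dense arc $Y$ in $V$, Corollary~\ref{C-Close}(a) shows that
\[
    \Gamma(Y):=\{g\in\GL(V)\mid gY\text{ is close to }Y\}
\]
is a group. To bound its order we use two classical results. Groups of odd order are solvable~\cite{FT}, and
a solvable primitive permutation group of degree $n$ has order at most~$n^4$~\cite{Pa,Wo}.

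\begin{theorem}\label{T-Group}
For every fixed $\eta>0$ there is $p_1$ such that the following holds for all sufficiently large $Q$. Let $Y$
be a dense arc of rank $k\le sQ$ with $|Y|\ge Q$. If $p\le1/(3s)$ or $p\ge p_1$, then
$|\Gamma(Y)|\le e^{\eta Q}$.
\end{theorem}

\begin{proof}
Write $\Gamma=\Gamma(Y)$. We proceed in four steps.

\smallskip\noindent\underline{Step 1: An Invariant Set.}
Let $X$ be the set of points that lie in $gY$ for at least half of all $g\in\Gamma$. This set is
$\Gamma$-invariant and $|X|\le2|Y|\le4Q$. Proposition~\ref{P-Gap} gives $|Y\setminus X|\le Q/3$, and so
$|X\cap Y|\ge k+Q/2$. Choose three points of $X\cap Y$, and let $\Gamma_1$ be the subgroup of elements that
are the identity on all three. Its index is at most $(|X|\,Q^h)^3=e^{o(Q)}$. By Lemma~\ref{L-Basic}(d), a
non-identity element of $\Gamma_1$ fixes at most $k$ points of $Y$. In particular, $\Gamma_1$ acts faithfully
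on $X$.

\smallskip\noindent\underline{Step 2: Elements of Small Order.}
We claim that $\Gamma_1$ has no element $g$ of prime order $\ell\le1/(3s)$. By Proposition~\ref{P-Gap}, at
most $\frac83(\ell-1)sQ$ points of $Y$ have a $g$-orbit that leaves $Y$. So at least
\[
    Q-sQ-\tfrac83(\ell-1)sQ\ \ge\ Q/9+sQ\ \ge\ k+\ell
\]
points lie in orbits of length $\ell$ that are contained in $Y$. Any $\lceil k/\ell\rceil$ of these orbits
span $V$, and the points of one orbit have the same image in $V/(g-1)V$. Therefore
\[
    \dim\ker(g-1)=\dim V/(g-1)V\le h\lceil k/\ell\rceil .
\]
On the other hand, the three chosen points together with $\lfloor(k-3)/\ell\rfloor$ of the orbits are
independent. If $S$ is a point of such an orbit, the vectors $v+gv+\cdots+g^{\ell-1}v$ with $v\in S$ form an
$h$-dimensional space of fixed vectors. Thus
\[
    \dim\ker(g-1)\ge h\big(3+\lfloor(k-3)/\ell\rfloor\big)\ge h\,\frac{k+2\ell-2}{\ell}>h\lceil k/\ell\rceil ,
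\]
a contradiction. Since $2\le1/(3s)$, the group $\Gamma_1$ has odd order and is solvable.

\smallskip\noindent\underline{Step 3: A Subgroup with Small Orbits.}
Fix an integer $L\ge3$. For an orbit $O$ of $\Gamma_1$ on $X$, choose a maximal chain of block systems, with
block sizes $1=a_0<a_1<\cdots<a_e=|O|$. The stabilizer of a block of size $a_i$ acts primitively on the blocks
of size $a_{i-1}$ inside it. Hence the kernel of the action on the $(i-1)$-th system has index at most
$a_i^{4|O|/a_i}$ in the kernel of the action on the $i$-th system. Take the last system whose blocks have size
at most $L$. As $a_i\ge2a_{i-1}$, its kernel has index at most
\[
   \exp\Big(4|O|\sum_{a_i>L}\frac{\log a_i}{a_i}\Big)=\exp\Big(O\Big(|O|\,\frac{\log L}{L}\Big)\Big),
\]
with an absolute implied constant. Let $H$ be the intersection of these kernels over all orbits. All orbits
of $H$ on $X$ have size at most $L$. We choose $L$ so large that $[\Gamma_1:H]\le e^{\eta Q/2}$, and put
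$p_1=L+1$.

\smallskip\noindent\underline{Step 4: The Order of $H$.}
The prime $p$ does not divide $|H|$. For $p\le1/(3s)$ this is Step~2, and for $p>L$ it holds because $H$ acts
faithfully with orbits of size at most $L$. By Maschke's theorem, $V$ is a semisimple $H$-module.

Let $U$ be a simple module occurring in $V$. The sum of the other isotypic components is a proper subspace,
and so it contains fewer than $k$ points of $Y$. Therefore $U$ occurs in $\sub O$ for at least $Q/(2L)$
orbits $O$ of $H$ on $X$. The dimensions of the modules $\sub O$ add up to at most $4Qh$. So at most $8Lh$
non-isomorphic simple modules occur in $V$. For each of them choose an orbit $O$ such that it occurs in
$\sub O$. Then $H$ acts faithfully on the direct sum of these modules $\sub O$, each of which has dimension
at most $Lh$. It follows that $|H|\le p^{8L^3h^3}=e^{o(Q)}$.
\end{proof}

\section{Containers for Arcs}\label{S-Cont}

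In this section all arcs lie in a given space of rank $b$, and they need not be dense. Our goal is the
following result. Its point is that the sets $X_\tau$ have size about $Q$, however the random arc is
distributed.

\begin{theorem}[\textbf{Container Theorem}]\label{T-Cont}
Fix $\gamma,\eta>0$, let $Q$ be sufficiently large, and let $\gamma Q\le n\le Q$. Let $Y$ be a random arc of
rank $b$ with $n$ points. Then there are a random variable $\tau$, jointly distributed with $Y$ and taking at
most $\exp(Q^{9/10})$ values, and sets $X_\tau$ of points, such that
\[
     |X_\tau|\le(1+\eta)Q\qquad\text{and}\qquad \E\,|Y\setminus X_\tau|\le\eta Q .
\]
\end{theorem}

A packing argument will show that two independent arcs with the same value of $\tau$ share many vectors. To
conclude that they share many points, we must rule out points that overlap heavily without being equal.

\subsection{Overlapping Points}

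If $J$ is a basis of an arc and $v\in V$, we write $v=\sum_{S\in J}v_S$ with $v_S\in S$. The first lemma says
that these components are equidistributed.

\begin{lemma}\label{L-Equi}
Fix $L$. Let $Y$ be an arc of rank $b$ with $|Y|\ge Q/L$, let $F\subseteq Y$ with $|F|\le2$, and let
$v\notin\sub F$. Let $Y_1\subseteq Y\setminus F$, and for each $S\in Y_1$ let $\chi_S$ be a non-trivial
character of $S$. For a uniformly random basis $J\supseteq F$ we have
\[
     \E\,\Big|\sum_{S\in J\cap Y_1}\chi_S(v_S)\Big|=o(b).
\]
\end{lemma}

\begin{proof}
Extend $F$ to a set $B$ of $b+1$ points by a random sequence of distinct points of $Y$. Put
$J=B\setminus\{a\}$ for a random $a\in B\setminus F$. The sum map $\bigoplus_{S\in B}S\to V$ has a kernel $R$
of order $Q$. For $y$ in the preimage of $v$, which is a coset of $R$, define
\[
    f(y)=\frac1b\sum_{S\in B\cap Y_1}\chi_S(y_S).
\]
Expand $|f(y)|^{20}$ and sum over the coset. Each $20$-tuple of points of $B\cap Y_1$ gives a character
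$\psi$ of $\bigoplus_{S\in B}S$. It contributes at most $Qb^{-20}$ in absolute value, and it contributes zero
unless $\psi$ is trivial on $R$.

There are $O(b^{10})$ tuples in which no point occurs exactly once. They contribute $O(Qb^{-10})=O(1)$. For
any other tuple, $\psi$ is non-trivial, and it is trivial on $R$ exactly when it comes from a character of
$V$. Fix the positions of such a tuple in the random sequence, and reveal all of $B$ except for one random
point $c$ outside the tuple. The revealed points form a basis, so they determine the only possible character
$\phi\ne1$ of $V$. This character is trivial on at least $b-20$ of them, and on at most $b-1$ points of $Y$
altogether. So it is trivial on $c$ with probability $O(1/Q)$. We conclude that
\[
     \E\sum_y|f(y)|^{20}=O(1).
\]

For $a\in B\setminus F$ let $y^a$ be the unique element of the coset whose component in $a$ is zero. For
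$a\ne a'$, the equality $y^a=y^{a'}$ means that $v\in\sub{B\setminus\{a,a'\}}$. By Lemma~\ref{L-Basic}(c),
the $y^a$ are therefore pairwise distinct with probability $1-O(b^3/Q)$. For random $a$ this gives
$\E|f(y^a)|^{20}=O(1/b)+O(b^3/Q)=o(1)$. The sum in the lemma differs from $bf(y^a)$ by at most~$1$.
\end{proof}

\begin{definition}
Let $G$ be an abelian group and $M\colon I\times I\to G$. A non-empty subset $U\subseteq I$ is \textbf{null}
if $\sum_{x\in U}M(x,y)=0$ for all $y\in U$.
\end{definition}

We next show that a quasi-random matrix has many null sets, however $M(x,y)$ and $M(y,x)$ are correlated.
We use the following standard consequence of the multicolor regularity lemma and the counting lemma;
see~\cite{KS}. For all integers $K,r$ and all $\rho>0$ there is $c_0>0$ with this property. If the pairs
between $K$ disjoint, sufficiently large sets of the same size $n$ are colored with $r$ colors, then one can
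choose subsets $I_1,\dots,I_K$ of these sets, of size at least $c_0n$, such that the following holds. Take any
$u$ of the subsets, and for each pair $I_i,I_j$ among them prescribe a color of density at least $\rho$
between $I_i$ and $I_j$. Then at least $c_0n^u$ transversals of the $u$ subsets have the prescribed colors.

\begin{lemma}\label{L-Null}
Let $G$ be a finite elementary abelian $p$-group and $u=3p^2$. There are $\zeta,c>0$ such that the following
holds for all sufficiently large finite sets $I$. If $M\colon I\times I\to G$ satisfies\[
    \Big|\sum_{x\in I',\,y\in I''}\chi\big(M(x,y)\big)\Big|\le\zeta|I|^2
\]
for all $I',I''\subseteq I$ and all non-trivial characters $\chi$ of $G$, then $I$ has at least $c|I|^u$ null
subsets of size $u$.
\end{lemma}

\begin{proof}
At least $|I|/|G|$ elements $x$ have the same value $M(x,x)=e$. Split them into $K$ sets of equal size,
discarding fewer than $K$ elements, where $K$ is large in terms of $G$. If $x$ lies in an earlier set than
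$y$, give the pair the color $(M(x,y),M(y,x))\in G^2$. Choose $I_1,\dots,I_K$ as above, with
$\rho=1/(2|G|^2)$. For $i<j$ let $\Sigma_{ij}$ be the set of colors of density at least $\rho$ between $I_i$
and $I_j$.

If $\zeta$ is small enough, Fourier inversion shows that $M$ takes each value with density at least
$1/(2|G|)$, both on $I_i\times I_j$ and on $I_j\times I_i$. So both projections of $\Sigma_{ij}$ to $G$ are
surjective. By Ramsey's theorem we may assume that $\Sigma_{ij}=\Sigma$ for all $1\le i<j\le u$. It now
suffices to color the pairs in $\{1,\dots,u\}$ from $\Sigma$ in such a way that the resulting matrix, with
diagonal $e$, has all column sums equal to zero.

Start by giving every pair the same color $(\beta,\beta')\in\Sigma$. The sum of column $y$ is then
$\sigma(y)=e+(y-1)\beta+(u-y)\beta'$, which depends only on $y$ modulo $p$. Cut $\{1,\dots,u\}$ into three
intervals $P_1,P_2,P_3$ of length $p^2$, and choose $x_1\in P_2$, $x_2\in P_3$ and $x_3\in P_1$. For each $i$
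and each $y\in P_i$, recolor the pair $\{x_i,y\}$ so that the entry in position $(x_i,y)$ changes by
$-\sigma(y)$. This is possible by surjectivity, and for given $i$ we let the new color depend only on $y$
modulo $p$. No pair is recolored twice. The recoloring may also change the entries in the positions
$(y,x_i)$. These changes add up to zero, because each residue class modulo $p$ occurs $p$ times in $P_i$.
Hence all column sums are now zero.
\end{proof}

\begin{proposition}\label{P-Swap}
Fix $L$. Let $Y$ be an arc of rank $b$ with $|Y|\le Q$, and let $Y_0\subseteq Y$ with $|Y_0|\ge Q/L$. Suppose
that each $S\in Y_0$ is assigned a point $S'\ne S$ with $|S\cap S'|\ge Q/L$. Let $(S_1,\dots,S_b)$ be a
uniformly random ordered basis of $Y$. Then there is $u\le3L^2$ such that, with probability $\Omega(1)$, we
have $S_1,\dots,S_u\in Y_0$ and the list
\[
    S_1',\dots,S_u',\,S_{u+1},\dots,S_b
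\]
is not independent.
\end{proposition}

\begin{proof}
The hypothesis forces $p\le L$. Shrinking $Y_0$ by a constant factor, we may assume that all quotients
$S/(S\cap S')$ are isomorphic to the same group $G$, of order at most $L$. For $S\in Y_0$ choose a surjection
$\lambda_S\colon S\to G$ with kernel $S\cap S'$, and a vector $z(S)\in S'\setminus S$. For the random basis
$J$ put $I=J\cap Y_0$ and
\[
      M(S,T)=\lambda_T\big(z(S)_T\big)\qquad(S,T\in I).
\]

Suppose that $U\subseteq I$ is null, and let $v=\sum_{S\in U}z(S)$. Then $v_S\in S\cap S'$ for all $S\in U$,
so that $z(S)-v_S$ is a non-zero vector of $S'$. The relation
\[
     \sum_{S\in U}\big(z(S)-v_S\big)-\sum_{T\in J\setminus U}v_T=0
\]
shows that replacing $S$ by $S'$ for all $S\in U$ destroys independence. It is thus enough to prove that the
expected number of null sets of size $u$ is $\Omega(b^u)$, for $u=1$ or for $u=3p^2$.

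Call distinct $S,T\in Y_0$ \emph{linked} if $z(S)-z(T)\in S+T$. Let $\xi=\zeta^2/3$, with $\zeta$ as in
Lemma~\ref{L-Null}.

\smallskip\noindent\underline{Case 1:} At least $\xi|Y_0|^2$ ordered pairs are linked. Then $\Omega(Q)$
points $T$ are each linked to $\Omega(Q)$ points, and $S_1$ is one of them with probability $\Omega(1)$.
Condition on $S_1=T$. For $S$ linked to $T$, write $z(S)-z(T)=x(S)+y(S)$ with $x(S)\in S$ and $y(S)\in T$.
There is a set $Y_1$ of $\Omega(Q)$ such points $S$ with the same value $\lambda_S(x(S))=e$. For
$S\in J\cap Y_1$ we have $M(S,S)=M(T,S)+e$. Apply Lemma~\ref{L-Equi} with $F=\{T\}$, $v=z(T)$ and
$\chi_S=\chi\circ\lambda_S$, for each non-trivial character $\chi$ of $G$. By Fourier inversion, the expected
number of $S\in J\cap Y_1$ with $M(S,S)=0$ is $\E|J\cap Y_1|/|G|-o(b)=\Omega(b)$. Each of them is a null set
of size one.

\smallskip\noindent\underline{Case 2:} Fewer than $\xi|Y_0|^2$ ordered pairs are linked. Put
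$b_1=b|Y_0|/|Y|=\Omega(b)$. With probability $1-o(1)$ we have $|I|=(1+o(1))b_1$. With probability at least
$1/2$, the set $I$ contains at most $2\xi b_1^2$ linked ordered pairs. For a non-trivial character $\chi$ of
$G$ consider
\[
   A_\chi=\sum_{S,\tilde S\in I}\Big|\sum_{T\in I}\chi\big(M(S,T)-M(\tilde S,T)\big)\Big|.
\]
If $S$ and $\tilde S$ are distinct and not linked, Lemma~\ref{L-Equi} applies with $F=\{S,\tilde S\}$ and
$v=z(S)-z(\tilde S)$. So these pairs contribute $o(b^3)$ in expectation. It follows that, with probability at
least $1/3$, we have $|I|=\Omega(b)$ and $A_\chi\le3\xi|I|^3$ for all $\chi\ne1$. In this event the
Cauchy--Schwarz inequality gives
\[
   \Big|\sum_{S\in I',\,T\in I''}\chi\big(M(S,T)\big)\Big|^2
   \le|I|\sum_{T\in I}\Big|\sum_{S\in I'}\chi\big(M(S,T)\big)\Big|^2\le|I|\,A_\chi\le\zeta^2|I|^4
\]
for all $I',I''\subseteq I$. Lemma~\ref{L-Null} then provides $\Omega(b^u)$ null sets of size $u=3p^2$.
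\end{proof}

\subsection{Proof of the Container Theorem}

\begin{proof}[Proof of Theorem~\ref{T-Cont}]
Given $Y$, let $S_1,S_2,\dots$ be points of $Y$ chosen uniformly and independently.

\smallskip\noindent\underline{Step 1: Choosing $\tau$.}
Let $e_i$ be the conditional entropy of $S_{i+1}$ given $S_1,\dots,S_i$. By exchangeability, the sequence
$(e_i)$ is non-increasing. The space has at most $Q^{bh}$ points, so $e_0\le bh\log Q=Q^{1/10+o(1)}$. Put
$w=\lceil Q^{3/4}\rceil$. The sum of $e_i-e_{i+b}$ over $w\le i\le2w$ is at most $be_0$. We fix an $i$ in
this range with $e_i-e_{i+b}\le be_0/w$, and define
\[
     \tau=(S_1,\dots,S_i),\qquad P=\{S_1,\dots,S_i\}.
\]
Then $\tau$ takes at most $Q^{2wbh}\le\exp(Q^{9/10})$ values.

Let $\mu$ be the conditional distribution of $S_{i+1}$ given $\tau$, and $\mu_b$ that of
$(S_{i+1},\dots,S_{i+b})$. Their Kullback--Leibler divergence satisfies
\[
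    \E\,\mathrm{KL}(\mu_b\,\|\,\mu^{\otimes b})=\sum_{j=0}^{b-1}(e_i-e_{i+j})\le b^2e_0/w=Q^{-9/20+o(1)}.
\]
The expected number of repetitions in $\tau$ is $O(w^2/n)=o(w)$. So with probability $1-o(1)$,
\begin{equation}\label{e-Typical}
    \mathrm{KL}(\mu_b\,\|\,\mu^{\otimes b})\le Q^{-2/5}\qquad\text{and}\qquad|P|\ge w/2 .
\end{equation}
For the other values of $\tau$ we put $X_\tau=\emptyset$. From now on we fix a value of $\tau$
satisfying~\eqref{e-Typical}. All estimates below are uniform in this value.

\smallskip\noindent\underline{Step 2: Overlaps Are Negligible.}
We claim that, for $(S,T)$ with distribution $\mu\otimes\mu$,
\begin{equation}\label{e-Overlap}
     \E\big[(|S\cap T|-1)\,\mathbf 1_{S\ne T}\big]=o(1).
\end{equation}
Suppose not, and pass to a sequence of instances in which the left side is $\Omega(1)$. Let $Y$ and $Z$ be
independent arcs, both with the conditional distribution given $\tau$. Let $S$ be uniform in $Y$. Put
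$c=|S\cap\vc(Z)|$ if $S\notin Z$, and $c=0$ otherwise. The left side of~\eqref{e-Overlap} equals $\E c/n$.
Hence $c=\Omega(Q)$ with probability $\Omega(1)$. In this event Lemma~\ref{L-Pieces} gives a point
$S'\in Z$ with $S'\ne S$ and $|S\cap S'|\ge c-2Q/c=\Omega(Q)$.

So for some constant $L$, with probability $\Omega(1)$, the arc $Y$ satisfies the hypothesis of
Proposition~\ref{P-Swap} with all points $S'$ in $Z$. The map $S\mapsto S'$ is at most $2L$-to-one, since
the points of $Y$ intersect trivially. It follows that, for some $u\le3L^2$, a list of $u$ independently
sampled points of $Z$ and $b-u$ independently sampled points of $Y$ fails to be independent with probability
$\Omega(1)$.

This list consists of two stochastically independent parts, each distributed as a marginal of $\mu_b$.
By~\eqref{e-Typical} and Pinsker's inequality, its distribution is within total variation distance $o(1)$ of
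$\mu^{\otimes b}$, and hence of $\mu_b$. But a list with distribution $\mu_b$ lies in a single arc. It is
independent unless it has a repetition, which has probability $O(b^2/n)=o(1)$. This contradiction
proves~\eqref{e-Overlap}.

\smallskip\noindent\underline{Step 3: A Packing Inequality.}
Fix $L$, and let $\nu\le L\mu$ be a probability distribution with $\nu(P)=0$. We claim that
\begin{equation}\label{e-Collision}
     \sum_S\nu(S)^2\ge\frac{1-o(1)}{Q}.
\end{equation}
Let $(S,T)$ have distribution $\nu\otimes\nu$, and let $v\in S$ and $v'\in T$ be uniformly random non-zero
vectors. Let $A$ be a uniformly random $(b-2)$-subset of $P$. The vectors $v,v'$ are independent and
identically distributed, and the quotient by $\sub A$ has $Q^2$ elements. Hence
\[
      \Pr[v-v'\in\sub A]\ge Q^{-2}.
\]

Suppose that $v-v'\in\sub A$ and $v\ne v'$. The set $P\cup\{S\}$ is an arc, because $\mu(S)>0$. Therefore
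$v'\notin S$, and $P\cup\{S,T\}$ is not an arc. Now $P\cup\{S_{i+1},S_{i+2}\}$ is always an arc.
By~\eqref{e-Typical}, the pairs $(S,T)$ for which $P\cup\{S,T\}$ is an arc thus have $\mu\otimes\mu$-measure
at least $\exp(-Q^{-2/5})$. The remaining pairs have $\nu\otimes\nu$-measure $O(Q^{-2/5})$. Given $S$, $T$
and $v'\notin S$, Lemma~\ref{L-Basic}(c) shows that $v'\in S+\sub A$ with probability $O(b/w)$. In that case
only one $v\in S$ satisfies $v-v'\in\sub A$. Altogether,
\[
    \Pr[v-v'\in\sub A,\ v\ne v']=O\Big(Q^{-2/5}\cdot\frac bw\cdot\frac1Q\Big)=o(Q^{-2}).
\]
Finally,~\eqref{e-Overlap} gives
\[
    \Pr[v=v']=\frac{\E(|S\cap T|-1)}{(Q-1)^2}=\frac{\sum_S\nu(S)^2}{Q-1}+o(Q^{-2}),
\]
and~\eqref{e-Collision} follows.

\smallskip\noindent\underline{Step 4: The Container.}
Let $X'$ be the set of points $S\notin P$ with $\mu(S)\ge\eta/(4Q)$, and put $X_\tau=P\cup X'$. If
$|X'|\ge Q$, then~\eqref{e-Collision} applies to the uniform distribution on $X'$. So in any case
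$|X_\tau|\le(1+o(1))Q$. The complement of $X_\tau$ has $\mu$-measure at most $\eta/2$. Otherwise,
conditioning $\mu$ on it would give a distribution with all values below $1/(2Q)$, contrary
to~\eqref{e-Collision}. The conditional expectation of $|Y\setminus X_\tau|$ is $n$ times this measure.
Averaging over all values of $\tau$, we obtain $\E|Y\setminus X_\tau|\le(\eta/2+o(1))Q$.
\end{proof}

\section{Proof of the Asymptotic MDS Bound}\label{S-Proof}

We first describe the rows of a systematic generator matrix in terms of arcs. Let $Y$ be an arc of rank
$k\ge b$ in $V$, and fix an identification of each of its points with $\F_p^h$. Let $J$ be a basis, and let
$W$ be a sequence of $b$ distinct points of $Y\setminus J$. Denote by $\sigma_W\colon\F_p^{bh}\to V$ the sum
map of the points of $W$. For $S\in J$, denote by $\pi_S\colon V\to S$ the projection along the other points
of $J$.

\begin{definition}
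The \textbf{row} of $S\in J$ with respect to $(J,W)$ is the annihilator of $\ker(\pi_S\sigma_W)$ in the dual
space of $\F_p^{bh}$.
\end{definition}

\begin{lemma}\label{L-Rows}
\mbox{}
\begin{enumerate}
\item The $k$ rows are distinct and form an arc of rank $b$.
\item Let $D\subseteq J\cap J'$ with $|D|\le k-2$. Suppose that the set of rows of $J\setminus D$ with
      respect to $(J,W)$ equals the set of rows of $J'\setminus D$ with respect to $(J',W')$. Then some
      $g\in\GL(V/\sub D)$ maps $J/D$ to $J'/D$ and $(J\cup W)/D$ to $(J'\cup W')/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $b$-subset $R\subseteq J$, the set $(J\setminus R)\cup W$ is a basis. So the map
$(\pi_S\sigma_W)_{S\in R}$ from $\F_p^{bh}$ to $\bigoplus_{S\in R}S$ is bijective. This means that the rows
of $R$ are independent points.

(b) Suppose that $S\in J\setminus D$ and $S'\in J'\setminus D$ have the same row. The surjections
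$\pi_S\sigma_W$ and $\pi'_{S'}\sigma_{W'}$ then have the same kernel. So there is an isomorphism
$g_S\colon S\to S'$ with $g_S\pi_S\sigma_W=\pi'_{S'}\sigma_{W'}$. The direct sum $g$ of the maps $g_S$ is an
automorphism of $V/\sub D$. It satisfies $g\sigma_W=\sigma_{W'}$ modulo $\sub D$, and hence maps the image of
$W$ to the image of $W'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Main}]
Suppose that the theorem fails for some $\eps>0$. By duality, and after passing to a subsequence, there is a
sequence of arcs $Y$ of rank $k\ge2$ and size $N>(1+\eps)Q$, with $Q\to\infty$ and $k\le sQ$, such that
either
\[
    \text{$p$ is constant and $s=c_p$,}\qquad\text{or}\qquad \text{$p\to\infty$ and $s=1/16$.}
\]
These arcs are dense. Bush's bound gives $k\ge\eps Q$ and $N\le2Q$. Fix $\eta>0$, small in terms of $\eps$,
and put $r=\lceil2\eta Q\rceil$ and $M=\lfloor(1+\eta)Q\rfloor$.

Choose $(J,W)$ uniformly at random. By Lemma~\ref{L-Rows}(a), the rows form a random arc of rank $b$ with
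$k$ points, to which we apply Theorem~\ref{T-Cont}. With probability at least $1/2$, at most $r$ rows lie
outside $X_\tau$. By Theorem~\ref{T-Fingerprint}, $W$ is a fingerprint for $J$ with probability $1-o(1)$. So
for at least $\frac13\binom Nk$ bases $J$ we can choose a fingerprint $W$, a value $\tau$ and an $r$-subset
$D\subseteq J$ such that all rows of $J\setminus D$ lie in $X_\tau$.

Associate with each such basis the value $\tau$, the set $D$, and the set of rows of $J\setminus D$. The
number of possible triples is at most
\[
     \exp(Q^{9/10})\binom Nr\binom M{k-r}\le\exp(Q^{9/10})\binom Nr^2\binom Mk .
\]
We have $\binom Nk/\binom Mk\ge(N/M)^k$. Hence there is a family $\mathcal J$ of bases with the same triple
such that
\[
    \log|\mathcal J|\ \ge\ \eps Q\log\frac{1+\eps}{1+\eta}-2\log\binom{2Q}{r}-o(Q)\ \ge\ \kappa Q,
    \qquad\text{where }\kappa=\tfrac12\eps\log(1+\eps).
\]
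The last inequality holds if $\eta$ was chosen small enough and $Q$ is large.

Fix $J'\in\mathcal J$ with its fingerprint $W'$. For each $J\in\mathcal J$, Lemma~\ref{L-Rows}(b) provides
$g\in\GL(V/\sub D)$ such that the arc $g(Y/D)$ contains $(J'\cup W')/D$. Since $W'$ is a fingerprint,
$g(Y/D)$ is close to $Y/D$, that is, $g\in\Gamma(Y/D)$. Different bases give different maps, because
$J/D=g^{-1}(J'/D)$. Therefore
\[
     |\Gamma(Y/D)|\ge e^{\kappa Q}.
\]
But $Y/D$ is dense, has rank at most $sQ$, and has $N-r\ge Q$ points. Moreover, $p\le1/(3s)$ or
$p\to\infty$. Theorem~\ref{T-Group} thus gives $|\Gamma(Y/D)|\le e^{\kappa Q/2}$ for large $Q$, a
contradiction.
\end{proof}

\section*{Summary}

We have shown that, in every characteristic, a non-trivial additive MDS code whose dimension or redundancy is
at most $c_pQ$ is asymptotically no longer than a Reed--Solomon code. For the remaining dimensions we have
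improved Bush's bound by a positive proportion of $Q$. The results apply to $\F_q$-linear MSRD codes with a
common number of columns and to stabilizer quantum MDS codes.

Two steps of the proof restrict the dimension. The Gap Property requires the arc to fill most of a quotient of
rank two, which accounts for the constant $1/16$. The exclusion of symmetries of order $p$ requires the arc to
contain many complete orbits, which accounts for $1/(3p)$. The Container Theorem needs neither assumption. The
asymptotic bound in the middle dimensions, the exact additive MDS conjecture, and the corresponding questions
for non-linear codes remain open.

\end{document}
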